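\documentclass[11pt]{amsart}

\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\dd}{\,\textnormal{d}}
\newcommand{\onto}{\xrightarrow[]{{}_{\!\!\textnormal{onto\,\,}\!\!}}}
\newcommand{\bydef}{\stackrel{\textnormal{def}}{=\!\!=}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Bi-conformal Energy along Rays]{Deformations of Bi-conformal Energy along Rays\\ and their Modulus of Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwaniec, Onninen and Zhu discovered that a homeomorphism of $\R^n$ and its inverse can both have locally finite conformal energy and share a prescribed optimal modulus of continuity. We give a short proof of their theorem. The deformation is chosen so as to keep every ray from the origin in place. Inverting it then amounts to inverting a convex combination of two functions of one variable, and a single two-point inequality yields the energy bound and the modulus of continuity for both mappings. No Jacobian is computed. The theorem comes out with explicit constants and under weaker hypotheses: the modulus need not be smooth or concave, and a quadratic condition on its derivative is replaced by a constant lower bound for its slope.
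\end{abstract}

\maketitle

\section{Introduction}

Let $h\colon\X\onto\Y$ be a homeomorphism between domains in $\R^n$, $n\ge2$, and let $f\bydef h^{-1}$. Two kinds of information about this pair will concern us.
\begin{itemize}
\item The \emph{conformal energies} $\int|Dh|^n$ and $\int|Df|^n$, where $|\cdot|$ is the Hilbert--Schmidt norm. When both mappings lie in $\mathscr W^{1,n}_{\textnormal{loc}}$, one calls $h$ a \emph{deformation of bi-conformal energy}.
\item The \emph{optimal moduli of continuity} at $x_\circ\in\X$ and $y_\circ=h(x_\circ)$,
\[
\omega_h(x_\circ;t)\bydef\max_{|x-x_\circ|=t}|h(x)-y_\circ|,\qquad
\omega_f(y_\circ;s)\bydef\max_{|y-y_\circ|=s}|f(y)-x_\circ| .
\]
\end{itemize}
Iwaniec, Onninen and Zhu \cite{IOZ} observed that quasiconformal mappings are exactly those for which the two moduli are inverse to each other up to a uniform factor. Their main result \cite[Theorem 14.1]{IOZ} shows that nothing of the kind survives for bi-conformal energy. For each function $\phi$ in a wide class, there is such a deformation for which the two moduli at the origin are \emph{both equal} to $\phi$. Moreover, $\phi$ is a global modulus of continuity for the mapping and for its inverse.

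The purpose of this note is a short proof of that result. The complete statement is Theorem~\ref{Main} below. Here is the model case, which is \cite[Theorem 1.2]{IOZ}.

\begin{theorem}[The model case]\label{Model}
Let $\phi(0)=0$, let $\phi(s)=s$ for $s\ge1$, and let
\begin{equation}\label{ModelPhi}
\phi(s)=\Big[\log\frac es\Big]^{-\frac1n}\Big[\log\log\frac{e^e}{s}\Big]^{-1},\qquad 0<s\le1 .
\end{equation}
There is a deformation of bi-conformal energy $H\colon\R^n\onto\R^n$, with inverse $F$, such that
\begin{itemize}
\item $H$ fixes the origin and every point with $|X|\ge1$;
\item $|H(X)-H(X')|$ and $|F(X)-F(X')|$ are at most $60\,n\,\phi(|X-X'|)$ for all $X,X'\in\R^n$;
\item $\omega_H(0;r)=\phi(r)=\omega_F(0;r)$ for all $r\ge0$.
\end{itemize}
\end{theorem}

The construction takes one line. A ray from the origin is assigned a latitude $\theta\in[-1,1]$, and the distance $r$ along that ray is replaced by $\phi_\theta(r)$, where
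\[
\phi_\theta(r)=(1-\theta)\,r+\theta\,\phi(r),\qquad \phi_{-\theta}=\phi_\theta^{-1}\qquad(0\le\theta\le1).
\]
The inverse mapping is then $F(X)=-H(-X)$, so only $H$ has to be estimated. This is done once, in Proposition~\ref{TwoPoints}. The whole argument occupies Sections~\ref{Polar}--\ref{Conclusion}. Section~\ref{QC}, which is independent of it, reduces the characterization of quasiconformality in \cite[Theorem 1.1]{IOZ} to an identity.

Let us explain what is borrowed. The closest earlier work is \cite{IOZ}, and we know of no other proof of its main theorem. From there we take the norm $\|(x,t)\|=|x|+|t|$, the quotient $\lambda(s)=\phi(s)/s$, and the idea of using a mapping in one half-space and its reflected inverse in the other. The mapping used there is
\[
(x,t)\longmapsto\big(x,\;t\,\lambda(|x|+t)\big),\qquad t\ge0 .
\]
It moves points vertically. Near the vertical axis its inverse has a horizontal derivative of size $\lambda/\phi'-1$, taken at the preimage. To control this term, \cite{IOZ} assumes a quadratic inequality for $\phi'$ and concavity of $\phi$ near $0$, and proves an integral lemma along segments. Three further estimates are made separately: the modulus of continuity of the mapping itself, its energy, and the energy of the inverse, which goes through the inner distortion.

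In the upper half-space our mapping gives the image point the same norm as theirs, but leaves its \emph{direction} unchanged. With this change the mapping and its inverse obey the same estimate, and the four computations become one. Ray-preserving mappings are, of course, a standard device; see for instance \cite{KVW} for their bi-Lipschitz and quasiconformal constants. The only outside facts used in the construction are Rademacher's theorem and the description of Sobolev spaces by absolute continuity on lines.

\section{Quasiconformal mappings}\label{QC}

As in \cite[Section 3]{IOZ}, we use the metric definition. Put
\[
\mathcal H_h(x_\circ,t)\bydef\frac{\max_{|x-x_\circ|=t}|h(x)-y_\circ|}{\min_{|x-x_\circ|=t}|h(x)-y_\circ|},\qquad
\mathcal H_h(x_\circ)\bydef\limsup_{t\to0}\mathcal H_h(x_\circ,t).
\]
Then $h$ is quasiconformal when $\mathcal H_h$ is bounded on $\X$. We drop the base points from the notation for $\omega_h$ and $\omega_f$.

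\begin{proposition}
For every homeomorphism $h\colon\X\onto\Y$, every $x_\circ\in\X$ and all small $s>0$,
\begin{equation}\label{QCidentity}
\frac{\omega_h(\omega_f(s))}{s}=\mathcal H_h\big(x_\circ,\omega_f(s)\big)\ge1 .
\end{equation}
Hence $h$ is quasiconformal if and only if there is $\mathcal K\ge1$ such that, at every point, $\mathcal K^{-1}s\le\omega_h(\omega_f(s))\le\mathcal Ks$ for all sufficiently small $s>0$.
\end{proposition}

\begin{proof}
Let $t=\omega_f(s)$. Since $f$ is open, the maximum of $|f(y)-x_\circ|$ over $|y-y_\circ|\le s$ is attained only on the boundary sphere, and so equals $t$. Thus $|x-x_\circ|=t$ implies $|h(x)-y_\circ|\ge s$, with equality for some $x$. The denominator of $\mathcal H_h(x_\circ,t)$ is therefore $s$, which gives \eqref{QCidentity}. The function $\omega_f$ is continuous and vanishes only at $0$. So the upper limit of \eqref{QCidentity} as $s\to0$ is $\mathcal H_h(x_\circ)$, and both implications follow.
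\end{proof}

The geometric observation in this proof is used in \cite[Section 3]{IOZ} for one of the two implications. Gehring's extension theorem and three-point condition, used there for the other, are needed only if one also wants to control the range of $s$. We do not pursue that refinement.

\section{Polar coordinates of the double cone}\label{Polar}

Write the points of $\R^n=\R^{n-1}\times\R$ as $X=(x,t)$, and set
\[
\|X\|\bydef|x|+|t|,\qquad\text{so that}\qquad |X|\le\|X\|\le\sqrt2\,|X| .
\]
The closed unit ball of this norm is a double cone $\mathcal C$. Every $X\ne0$ has the form $X=rU$ with $r=\|X\|$ and $\|U\|=1$. The last coordinate $\theta\in[-1,1]$ of $U$ will be called the \emph{latitude} of $X$.

Let $X=rU\neq 0$ and $X'=r'U'$ have latitudes $\theta$ and $\theta'$, and suppose that $r'\le r$. If $X'=0$, we take $U'=U$ and $\theta'=\theta$. With $d=\|X-X'\|$ we have
\begin{equation}\label{Angle}
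r-r'\le d,\qquad |\theta-\theta'|\le\|U-U'\|\le\frac{2d}{r}.
\end{equation}
The last bound, which goes back to Massera and Sch\"affer \cite{MS}, follows from $r(U-U')=(X-X')-(r-r')U'$.

\section{Conditions on $\phi$ and the model case}\label{Conditions}

Let $\phi\colon[0,\infty)\to[0,\infty)$ be continuous, and put $\lambda(s)\bydef\phi(s)/s$ for $s>0$. We assume the following, with a constant $M\ge1$.
\begin{itemize}
\item[$(\mathbf P_1)$] $\phi(0)=0$, and $\phi(s)=s$ for $s\ge1$.
\item[$(\mathbf P_2)$] $\lambda$ is non-increasing, and $\phi(r)-\phi(s)\ge(r-s)/M$ for $0\le s\le r$.
\item[$(\mathbf P_3)$] $\displaystyle E[\phi]\bydef\int_0^1\phi(s)^n\,\frac{\textnormal ds}{s}<\infty$.
\end{itemize}
In particular $\lambda\ge1$. Since $\phi(s)\ge s\lambda(r)$ for $s\le r$, we also have
\begin{equation}\label{Slopes}
\frac{r-s}{M}\le\phi(r)-\phi(s)\le\lambda(r)\,(r-s),\qquad 0\le s<r .
\end{equation}

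\begin{remark}\label{Comparison}
Every modulus admitted in \cite[Theorem 14.1]{IOZ} is admitted here. The hypotheses there are $(\mathbf P_1)$, $(\mathbf P_3)$, concavity and $\mathscr C^2$-smoothness near $0$, and the requirement that the increasing function $\phi\in\mathscr C^1(0,1]$ satisfy
\[
\phi'(s)\le\frac{\phi(s)}{s}\le M\,[\phi'(s)]^2,\qquad 0<s\le1 .
\]
The left inequality says that $\lambda'\le0$, so $\lambda\ge1$. The right one then gives $\phi'\ge M^{-1/2}\ge1/M$. Hence $(\mathbf P_2)$ holds.
\end{remark}

\subsection{The model case}\label{ModelCheck}
With $u=\log(1/s)\ge0$, the function \eqref{ModelPhi} becomes $\phi=(1+u)^{-1/n}/\log(e+u)$. Therefore
\[
\frac{s\,\phi'(s)}{\phi(s)}=\frac1{n(1+u)}+\frac1{(e+u)\log(e+u)}\le\frac12+\frac1e<1,
\]
and $\lambda$ is non-increasing. Keeping only the first term, and using $\log(e+u)\le1+u$, we get
\[
\phi'(s)\ge\frac{\lambda(s)}{n(1+u)}\ge\frac{e^u}{n(1+u)^3}\ge\frac{e^2}{27\,n}>\frac1{4n}.
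\]
Finally, $E[\phi]=\int_0^\infty(1+u)^{-1}\log^{-n}(e+u)\dd u<\infty$. So $(\mathbf P_1)$--$(\mathbf P_3)$ hold with $M=4n$.

\section{The definition of $H\colon\R^n\onto\R^n$}\label{Definition}

For $0\le\theta\le1$ let
\[
\phi_\theta(r)\bydef(1-\theta)\,r+\theta\,\phi(r).
\]
Both the identity and $\phi$ satisfy \eqref{Slopes}, and hence so does their convex combination:
\begin{equation}\label{SlopesTheta}
\frac{r-s}{M}\le\phi_\theta(r)-\phi_\theta(s)\le\lambda(r)\,(r-s),\qquad 0\le s<r .
\end{equation}
Thus $\phi_\theta$ is an increasing homeomorphism of $[0,\infty)$, and its inverse
\[
\phi_{-\theta}\bydef\phi_\theta^{-1}
\]
is $M$-Lipschitz. Both functions fix every $r\ge1$, and
\begin{equation}\label{Order}
\phi_{-\theta}(r)\le r\le\phi_\theta(r)\le\phi(r),\qquad 0\le\theta\le1 .
\end{equation}

\begin{definition}
Set $H(0)=0$. For $X=rU\neq0$ of latitude $\theta\in[-1,1]$, set
\begin{equation}\label{DefH}
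H(X)\bydef\phi_\theta(r)\,U .
\end{equation}
\end{definition}

The mapping $H$ takes each ray from the origin bijectively onto itself, and its inverse is $F(rU)=\phi_{-\theta}(r)\,U$. The point $-X$ has latitude $-\theta$, so
\begin{equation}\label{Symmetry}
F(X)=-H(-X).
\end{equation}

\section{Modulus of continuity of $H$}\label{Modulus}

\begin{lemma}\label{Profiles}
For $\theta,\theta'\in[-1,1]$, $r>0$ and $0\le r'\le r$,
\begin{align}
|\phi_\theta(r)-\phi_\theta(r')|&\le M\,\lambda(r)\,(r-r'),\label{Radial}\\
|\phi_\theta(r)-\phi_{\theta'}(r)|&\le M\,\phi(r)\,|\theta-\theta'| .\label{Angular}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{Radial} follows from \eqref{SlopesTheta} when $\theta\ge0$, and from the $M$-Lipschitz bound and $\lambda\ge1$ when $\theta\le0$.

For \eqref{Angular}, let $a,b\in[0,1]$. By definition,
\begin{equation}\label{Positive}
|\phi_a(r)-\phi_b(r)|=(\phi(r)-r)\,|a-b|\le\phi(r)\,|a-b| .
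\end{equation}
For the inverse functions put $s=\phi_{-a}(r)$, so that $r=\phi_a(s)$ and $s\le r$. Since $\phi_{-b}$ is $M$-Lipschitz, \eqref{Positive} applied at $s$ gives
\begin{align*}
|\phi_{-a}(r)-\phi_{-b}(r)|&=\big|\phi_{-b}(\phi_b(s))-\phi_{-b}(\phi_a(s))\big|\\
&\le M\,\phi(s)\,|a-b|\le M\,\phi(r)\,|a-b| .
\end{align*}
This proves \eqref{Angular} for latitudes of the same sign. For opposite signs, compare each with the latitude $0$ and add.
\end{proof}

\begin{proposition}[The two-point inequality]\label{TwoPoints}
If $X\ne0$ and $\|X'\|\le\|X\|$, then
\begin{equation}\label{Key}
\|H(X)-H(X')\|\le5M\,\lambda(\|X\|)\,\|X-X'\| .
\end{equation}
\end{proposition}

\begin{proof}
In the notation of Section~\ref{Polar}, the difference $H(X)-H(X')$ equals
\[
\phi_\theta(r)\,(U-U')+\big[\phi_\theta(r)-\phi_{\theta'}(r)\big]U'+\big[\phi_{\theta'}(r)-\phi_{\theta'}(r')\big]U' .
\]
By \eqref{Angle}, \eqref{Order} and Lemma~\ref{Profiles}, its norm is at most
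\[
\phi(r)\,\frac{2d}r+M\phi(r)\,\frac{2d}r+M\lambda(r)\,d=(2+3M)\,\lambda(r)\,d\le5M\lambda(r)\,d .\qedhere
\]
\end{proof}

\begin{corollary}\label{Global}
For all $X,X'\in\R^n$ we have $\|H(X)-H(X')\|\le10M\,\phi(\|X-X'\|)$.
\end{corollary}

\begin{proof}
We may assume that $\|X'\|\le\|X\|=r$ and $d=\|X-X'\|>0$. Then $d\le2r$, so $\lambda(r)\,d\le\lambda(d/2)\,d=2\phi(d/2)\le2\phi(d)$. Now apply \eqref{Key}.
\end{proof}

\section{Conformal energy of $H$}\label{Energy}

\begin{corollary}\label{Sobolev}
The mapping $H$ belongs to $\mathscr W^{1,n}_{\textnormal{loc}}(\R^n,\R^n)$, and
\[
\int_{\mathcal C}|DH(X)|^n\dd X\le c_n\,M^n\,E[\phi],
\]
where $c_n$ depends only on $n$.
\end{corollary}

\begin{proof}
By \eqref{Key}, $H$ is locally Lipschitz in $\R^n\setminus\{0\}$. Its partial derivatives thus exist almost everywhere, and by \eqref{Key} again each has length at most $5M\lambda(\|X\|)$. The set $\{\|X\|\le r\}$ has volume $r^n|\mathcal C|$, so
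\[
\int_{\mathcal C}\lambda(\|X\|)^n\dd X=n\,|\mathcal C|\int_0^1\lambda(r)^n\,r^{n-1}\dd r=n\,|\mathcal C|\,E[\phi].
\]
This gives the energy bound. Outside $\mathcal C$ the mapping is the identity.

A continuous mapping is in $\mathscr W^{1,n}_{\textnormal{loc}}$ if it is locally absolutely continuous on almost every line parallel to a coordinate axis and its partial derivatives are in $\mathscr L^n_{\textnormal{loc}}$; see \cite[Theorem 2.1.4]{Z}. This applies to $H$, because $n\ge2$ and so almost every such line misses the origin.
\end{proof}

\section{Conclusion}\label{Conclusion}

By Remark~\ref{Comparison}, the following statement contains \cite[Theorem 14.1]{IOZ}.

\begin{theorem}[Main Theorem]\label{Main}
Let $n\ge2$, and let $\phi$ satisfy $(\mathbf P_1)$, $(\mathbf P_2)$ and $(\mathbf P_3)$. There is a homeomorphism $H\colon\R^n\onto\R^n$ such that $H$ and $F=H^{-1}$ both belong to $\mathscr W^{1,n}_{\textnormal{loc}}(\R^n,\R^n)$ and have these properties.
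\begin{itemize}
\item[(i)] $H(X)=X$ whenever $\|X\|\ge1$ or $X=(x,0)$. In particular, $H(0)=0$.
\item[(ii)] For all $X,X'\in\R^n$,
\begin{align*}
\|H(X)-H(X')\|&\le10M\,\phi(\|X-X'\|),\\
\|F(X)-F(X')\|&\le10M\,\phi(\|X-X'\|).
\end{align*}
\item[(iii)] For every $r\ge0$,
\[
\max_{\|X\|=r}|H(X)|=\phi(r)=\max_{\|Y\|=r}|F(Y)| .
\]
The same holds if $\|\cdot\|$ is used throughout, or $|\cdot|$ throughout. In particular, $\omega_H(0;r)=\phi(r)=\omega_F(0;r)$.
\end{itemize}
\end{theorem}

\begin{proof}
Take the bijection $H$ of \eqref{DefH}. Property (i) holds because $\phi_\theta(r)=r$ when $r\ge1$ or $\theta=0$. Corollaries~\ref{Global} and~\ref{Sobolev} give (ii) and the Sobolev regularity for $H$, and \eqref{Symmetry} transfers both to $F$. In particular, $H$ is a homeomorphism.

For (iii), let $X\ne0$. By \eqref{Order}, $H(X)=cX$ with $0<c\le\lambda(\|X\|)\le\lambda(|X|)$. Hence
\[
|H(X)|\le\|H(X)\|\le\phi(\|X\|)\qquad\text{and}\qquad|H(X)|\le\phi(|X|).
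\]
Equality holds throughout at $X=(\mathbf 0,r)$, where $\theta=1$ and $H(X)=(\mathbf 0,\phi(r))$. The assertion for $F$ follows from \eqref{Symmetry}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Model}]
By Section~\ref{ModelCheck}, Theorem~\ref{Main} applies with $M=4n$. If $|X|\ge1$, then $\|X\|\ge1$, so $X$ is fixed. Since $\lambda$ is non-increasing, $\phi(\sqrt2\,s)\le\sqrt2\,\phi(s)$. Therefore (ii) holds in the Euclidean norm with the constant $10\sqrt2\,M<60\,n$.
\end{proof}

\end{document}
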